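\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{{\bf Remark}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The space of vortices in toric gauged $\sigma$-models:\\ completion, volume and curvature}
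\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vortices of the abelian gauged $\sigma$-model with compact K\"ahler domain and compact toric target are parametrized by a Zariski open subset of a compact space of divisors. We strengthen this parametrization to a description of the $L^2$ geometry up to the boundary. The K\"ahler form extends as a current with H\"older continuous potentials, in an explicit cohomology class. The metric completion of each component is the normalization of its closure, and its volume is an intersection number. When the domain is a Riemann surface the curvature tensor is integrable, and we obtain closed formulae for the volume and the total scalar curvature. For target $\CP^1$ this proves the formulae conjectured by Rom\~ao and Speight.
\end{abstract}

\tableofcontents

\section{Introduction}

A gauged $\sigma$-model couples a connection $A$ on a principal bundle over a manifold $M$ to a section $\phi$ of an associated bundle with fibre $F$. When $M$ and $F$ are K\"ahler and the potential is the square of a moment map, the energy has a topological lower bound, which is attained by the solutions of the vortex equations \cite{MiR,CGS}. Their moduli space carries a natural K\"ahler metric, the $L^2$ metric. Its geodesics model the slow motion of vortices, and its volume determines their statistical mechanics \cite{MN}.

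We take $M$ compact, $F$ a compact toric manifold, and the torus of $F$ as gauge group. For $F=\CP^n$, Baptista \cite{B1} identified the solutions with the $(n+1)$-tuples of effective divisors on $M$ that have no common point, and computed their energy. For the other toric targets he built solutions from tuples of divisors and asked whether these are all. B\"okstedt and Rom\~ao have answered that they are; see \cite{BR}, where the case of general $M$ is attributed to a companion paper. So the moduli space $\MM$ is known as a set. It is obtained from a compact space $\DD$ of tuples of divisors by deleting the locus $\BB$ where they meet in a forbidden way. For $F=\CP^1$ and $M$ a surface, $\BB$ is where a vortex collides with an antivortex.

This description gives no control of the geometry near $\BB$, where the sections bubble. For linear targets the problem is absent, and K\"ahler classes and volumes were computed in \cite{MN,Pe,B2,B3}. For $F=\CP^1$, Rom\~ao and Speight \cite{RS} found the volume of the space of one vortex and one antivortex on a round sphere, and proved that this space is incomplete. From a strong coupling limit of linear models they conjectured formulae for the volume and the total scalar curvature, for any closed surface and any vortex numbers. Garc\'\i a Lara \cite{GL} confirmed the volume of the space of one pair on round spheres and flat tori, for a general moment map, and extended the incompleteness result. Related volumes have been obtained by physical localization arguments \cite{OS}. The corresponding volume conjecture for ungauged maps from a surface to projective space is the subject of \cite{Liu}.

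\medskip

Here we show that the space of divisors describes $\MM$ metrically, for every compact toric $F$ and every compact K\"ahler $M$. The starting point is that the variational problem which produces a vortex from a point of $\MM$ still has a solution at the points of $\BB$, and that its minimum value is H\"older continuous on all of $\DD$. This minimum is essentially a K\"ahler potential for the $L^2$ metric.

Section 2 reviews the model. In section 3 we reprove the classification of solutions, in a form that gives estimates uniform up to $\BB$, and compute the energy spectrum.

Section 4 contains the main result, theorem \ref{t:main}. It extends the K\"ahler form across $\BB$ and determines the metric completion and the volume of every irreducible analytic subset of $\DD$ that meets $\MM$. No smoothness of $\DD$ is assumed.

In section 5 the domain is a Riemann surface. The completion is then a product of symmetric powers. We prove that the curvature tensor is integrable and evaluate the volume and the total scalar curvature (theorem \ref{t:curve}). The formulae of Rom\~ao and Speight are the case $F=\CP^1$. Section 6 comments on what is left open.

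\section{Review of the model}

\subsection{The vortex equations}

Let $(M,\omega_M)$ be a compact connected K\"ahler manifold of complex dimension $m$ and volume $V$. We put $\omega_M^{[k]}=\omega_M^k/k!$ and integrate functions against $\omega_M^{[m]}$. We write $\Lambda$ for contraction with $\omega_M$, and $dd^c=\frac{i}{2\pi}\partial\db$. The letters $C$ and $\epsilon$ denote positive constants that may change from line to line.

Let $(F,\omega_F)$ be a compact K\"ahler manifold of complex dimension $n$ with an effective, holomorphic, hamiltonian action of $T^n$. Our signs are those of \cite{B1}. The Lie algebra is the euclidean $\RR^n$, with $\exp\xi=(e^{2\pi i\xi_k})$. A vector $\xi$ generates the vector field $\xi^\flat$, and the moment map satisfies $d(\mu\cdot\xi)=\iota_{\xi^\flat}\omega_F$.

Fix a principal $T^n$-bundle $P\to M$ and a constant $a>0$. The fields are a connection $A$ on $P$ and a section $\phi$ of $P\times_{T^n}F$; locally $d^A\phi=d\phi+A^\flat$. The first Chern classes of the $n$ line bundles associated with $P$ form a vector $\alpha\in H^2(M;\ZZ)^n$, represented by $-F_A$. The vortex equations are
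\begin{equation}\label{e:vortex}
\db^A\phi=0,\qquad \Lambda F_A+a^2\mu(\phi)=0,\qquad F_A^{0,2}=0 .
\end{equation}
The energy $\mathcal E=\frac12\int_M\big(a^{-2}|F_A|^2+|d^A\phi|^2+a^2|\mu(\phi)|^2\big)$ of a solution is \cite{MiR,CGS}
\begin{equation}\label{e:bog}
\mathcal E=\int_M\eta\wedge\omega_M^{[m-1]}-\frac1{2a^2}\int_M F_A\cdot F_A\wedge\omega_M^{[m-2]},
\end{equation}
where the last term is absent if $m=1$, and
\begin{equation}\label{e:eta}
\eta=\omega_F(d^A\phi,d^A\phi)-\mu(\phi)\cdot F_A .
\end{equation}
By the second equation, the mean value of $\mu(\phi)$ is
\[
c=\frac1{a^2V}\int_M\alpha\wedge\omega_M^{[m-1]} .
\]
So there are no solutions unless $c$ lies in the polytope $\Delta=\mu(F)$. \emph{As in the classification theorems of \cite{B1}, we assume throughout that $c$ is in the interior of $\Delta$.}

A variation $(\dot A,\dot\phi)$ of a solution is orthogonal to the gauge orbit when
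\begin{equation}\label{e:coul}
d^*\dot A\cdot\xi=a^2 g_F(\xi^\flat,\dot\phi)\qquad\text{for all }\xi\in\RR^n .
\end{equation}
The $L^2$ metric gives such a variation the squared length $\int_M\big(a^{-2}|\dot A|^2+|\dot\phi|^2\big)$. We denote its K\"ahler form by $\omega$.

We also recall a formula from \cite[ch.~7]{BGV}. Let $W\to F$ be an equivariant hermitian holomorphic bundle with curvature $R^W$, and let $(A,\phi)$ solve the first and third equations over any complex manifold. Then $W$ induces a hermitian holomorphic bundle $\phi^*W$ on that manifold, with curvature
\begin{equation}\label{e:pull}
R^W(d^A\phi,d^A\phi)+\mu^W(\phi)\cdot F_A ,
\end{equation}
where $\mu^W$ is a smooth, hence bounded, section of $\RR^n\otimes\operatorname{End}W$ over $F$.

\subsection{Toric targets and divisors}

Write $\Delta=\{v:\beta_j\cdot v\le\lambda_j,\ 1\le j\le d\}$, where $\beta_j\in\ZZ^n$ is the primitive outward normal to the facet $B_j$. Put
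\[
F_j=\mu^{-1}(B_j),\qquad l_j=\lambda_j-\beta_j\cdot c>0 .
\]
Let $\CC^d_\Delta$ be the set of $Z\in\CC^d$ such that the facets $B_j$ with $Z_j=0$ have a common point. The manifold $F$ is a projective toric variety, and there is a holomorphic quotient map $p:\CC^d_\Delta\to F$ with $p^*F_j=\{Z_j=0\}$. Over the open orbit $(\CC^*)^n$ it is given by $z_k=\prod_jZ_j^{\beta_{jk}}$. On that orbit, with $x_k=\log|z_k|^2$,
\[
\omega_F=dd^c\Psi(x),\qquad \mu=-\nabla\Psi(x),
\]
for a smooth function $\Psi$ with positive definite Hessian, and $\mu$ maps the orbit onto the interior of $\Delta$ \cite{Gu,Ab,CLS}. Put $\Psi_c(x)=\Psi(x)+c\cdot x$. The gradient of this convex function is bounded and takes every value in a ball around $0$. Hence
\begin{equation}\label{e:coerc}
|\nabla\Psi_c|\le C,\qquad \Psi_c(x)\ge\epsilon|x|-C .
\end{equation}
We will also use that
\begin{equation}\label{e:K}
\Psi\Big(\sum_j\beta_j\log|Z_j|^2\Big)+\sum_j\lambda_j\log|Z_j|^2\quad\text{is smooth on }\CC^d_\Delta .
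\end{equation}
Indeed, on the chart $\CC^n$ of a vertex $v$ the form $\omega_F$ has a smooth invariant potential. It differs from $\Psi$ by an affine function of $x$, and comparing gradients at the origin shows that it is $\Psi+v\cdot x$ up to a constant. What remains in \eqref{e:K} is $\sum_j(\lambda_j-\beta_j\cdot v)\log|Z_j|^2$, which involves only coordinates that do not vanish over this chart.

Let $\gamma=(\gamma_1,\dots,\gamma_d)\in H^2(M;\ZZ)^d$ satisfy $\sum_j\beta_j\gamma_j=\alpha$. Denote by $\DD_\gamma$ the space of tuples $D=(D_1,\dots,D_d)$ of effective divisors on $M$ with classes $\gamma_j$, with the reduced complex structure of the Douady space. It is compact, since $M$ is K\"ahler \cite{Fu}. Call $D$ \emph{admissible} if, for every set $I$ of indices,
\[
\bigcap_{j\in I}B_j=\emptyset\quad\Longrightarrow\quad\bigcap_{j\in I}\operatorname{supp}D_j=\emptyset .
\]
The admissible tuples form the complement $\MM_\gamma$ of an analytic subset $\BB_\gamma$. We omit $\gamma$ when it is fixed.

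\subsection{Positive currents}

We need the following results of Bedford and Taylor; see \cite{BT} and \cite[ch.~III, \S3]{De}. Let $\omega$ be a closed positive $(1,1)$-current with continuous local potentials on a compact complex manifold $Y$. For every closed positive current $\Gamma$, the products $\omega^k\wedge\Gamma$ are closed positive currents in the classes $[\omega]^k[\Gamma]$, and they depend weakly continuously on $\Gamma$. The currents $\omega^k$ put no mass on nowhere dense analytic subsets. Plurisubharmonic functions that are not identically $-\infty$ are locally integrable with respect to $\omega^{\dim Y}$.

\section{The vortex solutions}

\subsection{Results}

\begin{thm}\label{t:class}
The map $(A,\phi)\mapsto(\phi^*F_1,\dots,\phi^*F_d)$ is a bijection from the gauge equivalence classes of solutions of \eqref{e:vortex} onto the disjoint union of the $\MM_\gamma$. The solutions in $\MM_\gamma$ have energy
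\[
\mathcal E=\sum_j\lambda_j\int_M\gamma_j\wedge\omega_M^{[m-1]}-\frac1{2a^2}\int_M\alpha\cdot\alpha\wedge\omega_M^{[m-2]} .
\]
\end{thm}

\begin{rem}
The bijection is due to \cite{B1} for $\CP^n$ and to B\"okstedt and Rom\~ao in general, and its holomorphic part is Cox's description of maps to toric varieties \cite{Cox}. We include a proof because the rest of the paper depends on lemma \ref{l:var}, which also covers inadmissible tuples.
\end{rem}

\subsection{Proofs}

For $D\in\DD$ let $L_j=\OO(D_j)$, with canonical section $s_j$. Choose hermitian metrics $h_j$ whose first Chern forms $\Omega_j$ have $\Lambda\Omega_j$ constant; they are unique up to constant factors. Set
\begin{equation}\label{e:data}
y_j=\log|s_j|^2,\qquad w=\sum_j\beta_jy_j,\qquad \Omega=\sum_j\beta_j\Omega_j .
\end{equation}
Then $w\in L^1$ and $\Lambda\Omega=a^2c$. For $u:M\to\RR^n$ consider
\[
\mathcal I_w(u)=\int_M\Big(\frac{|du|^2}{8\pi a^2}+\Psi_c(w+u)\Big),\qquad I(w)=\inf_{u\in W^{1,2}}\mathcal I_w(u).
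\]

\begin{lem}\label{l:var}
For every $w\in L^1(M;\RR^n)$ the infimum is attained at a unique $u$, which is the only solution of
\begin{equation}\label{e:pde}
\Lambda dd^cu=a^2\,\nabla\Psi_c(w+u).
\end{equation}
Moreover $\|u\|_{L^\infty}\le C(1+\|w\|_{L^1})$ and $|I(w)-I(w')|\le C\|w-w'\|_{L^1}$.
\end{lem}

\begin{proof}
By \eqref{e:coerc} and the Poincar\'e inequality, $\mathcal I_w$ is continuous and coercive on $W^{1,2}$. It is strictly convex, so it has exactly one critical point, its minimum. The Euler--Lagrange equation is \eqref{e:pde}. Its right-hand side is bounded, so $u$ differs from its mean by at most $C$. The inequality $\mathcal I_w(u)\le\mathcal I_w(0)$ bounds $\|w+u\|_{L^1}$ by $C(1+\|w\|_{L^1})$, and this bounds the mean. Finally $|\mathcal I_w(u)-\mathcal I_{w'}(u)|\le C\|w-w'\|_{L^1}$ for every $u$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:class}]
Let $D$ be admissible and put $\hat L_k=\bigotimes_jL_j^{\beta_{jk}}$. These line bundles define a holomorphic $(\CC^*)^n$-bundle of the topological type of $P$. The associated $F$-bundle has the holomorphic section $\phi=p(s_1,\dots,s_d)$, and $\phi^*F_j=D_j$.

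Conversely, a vortex defines a holomorphic $(\CC^*)^n$-bundle and a holomorphic section $\phi$. The image of $\phi$ lies in no $F_j$, because the mean of $\mu(\phi)$ is interior to $\Delta$. So the $D_j=\phi^*F_j$ are effective divisors, and they are admissible. The meromorphic section $z_k(\phi)$ of the $k$-th line bundle has divisor $\sum_j\beta_{jk}D_j$. There is therefore exactly one isomorphism of that bundle with $\hat L_k$ taking $z_k(\phi)$ to $\prod_js_j^{\beta_{jk}}$. It takes $\phi$ to $p(s)$ on a dense set, hence everywhere.

Thus a gauge equivalence class of vortices with divisors $D$ is the same as a choice of metrics $e^{u_k}\prod_jh_j^{\beta_{jk}}$ on the $\hat L_k$ whose Chern connection solves the second equation. For these metrics
\[
F_A=dd^cu-\Omega,\qquad \mu(\phi)=-\nabla\Psi(x),\qquad\text{where } x=w+u ,
\]
so the second equation is \eqref{e:pde}. Its right-hand side is a smooth function of $u$ and of the point of $M$, because $\mu\circ p$ is smooth. Hence the unique solution given by lemma \ref{l:var} is smooth. This proves the bijection.

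Off the divisors $F_A=dd^cx$ and $dd^cy_j=-\Omega_j$, and the chain rule turns \eqref{e:eta} into $\eta=dd^c\Psi(x)$. So
\begin{equation}\label{e:eta2}
\eta=\sum_j\lambda_j\Omega_j+dd^c\Big(\Psi(x)+\sum_j\lambda_jy_j\Big).
\end{equation}
The function in brackets is smooth by \eqref{e:K}, so this holds everywhere. Now use \eqref{e:bog}.
\end{proof}

\section{The moduli space up to its boundary}

\subsection{The main result}

Fix $\gamma$. Let $\delta_j\in H^2(M\times\DD;\RR)$ be the class of the $j$-th universal divisor, and put $G_{ij}=a^{-2}\beta_i\cdot\beta_j$. Integration over $M$ defines a class in $H^2(\DD;\RR)$:
\begin{equation}\label{e:Xi}
\Xi=\int_M\Big(\sum_j\lambda_j\,\delta_j\,[\omega_M]^{[m]}-\frac12\sum_{i,j}G_{ij}\,\delta_i\delta_j\,[\omega_M]^{[m-1]}\Big).
\end{equation}
Let $\omega_0$ be any smooth hermitian form on $\DD$.

\begin{thm}\label{t:main}
Let $\cZ\subset\DD$ be an irreducible closed analytic subset of dimension $N$ that meets $\MM$, for instance a component of $\DD$. Give $\cZ^\circ=\cZ_{\rm reg}\cap\MM$ the $L^2$ metric, and let $\nu:Y\to\cZ$ be a resolution that is an isomorphism over $\cZ^\circ$.
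\begin{itemize}
\item[(i)] The form $\omega$ extends to $Y$ as a closed positive current in the class $\nu^*\Xi$, with H\"older continuous local potentials, and $\omega\ge\epsilon\,\nu^*\omega_0$.
\item[(ii)] The volume of $\cZ^\circ$ is $\displaystyle\frac1{N!}\int_{\cZ}\Xi^N$.
\item[(iii)] The metric completion of $\cZ^\circ$ is homeomorphic to the normalization of $\cZ$, by a map that extends the identity. If $\cZ$ is smooth, the distances of $\omega$ and $\omega_0$ satisfy
\[
C^{-1}\operatorname{dist}_0\le\operatorname{dist}\le C\operatorname{dist}_0^{\,\epsilon}.
\]
\end{itemize}
\end{thm}

\begin{rem}
In particular the diameter is finite. The volume depends on the K\"ahler structures of $M$ and $F$ only through the class $[\omega_M]$ and the polytope $\Delta$.
\end{rem}

\subsection{The K\"ahler potential}

A \emph{family} is a holomorphic map from a complex manifold $S$ to $\DD$. It gives line bundles $L_j$ and sections $s_j$ over $M\times S$. Solving Poisson's equation with parameters, choose smooth metrics $h_j$ such that $\Lambda\Omega_j$ is constant on every slice $M\times\{t\}$. Define $y_j$, $w$ and $\Omega$ on $M\times S$ by \eqref{e:data}, and define on $S$
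\begin{align*}
\Theta&=\int_M\Big(\sum_j\lambda_j\Omega_j\wedge\omega_M^{[m]}-\frac1{2a^2}\,\Omega\cdot\Omega\wedge\omega_M^{[m-1]}\Big),\\
\Phi&=I(w)+\sum_jl_j\int_My_j .
\end{align*}
Then $\Theta$ is a smooth closed $(1,1)$-form representing $\Xi$. Let $S^\circ$ be the preimage of $\MM$.

\begin{prop}\label{p:pot}
The function $\Phi$ is locally H\"older continuous on $S$. The current $\Theta+dd^c\Phi$ does not depend on the $h_j$, and on $S^\circ$ it equals $\omega$.
\end{prop}

\begin{proof}
Near any point of $M\times S$ the section $s_j$ is a unit times a Weierstrass polynomial $f_t$, of degree $k$ say, in one coordinate of $M$. Factoring $f_t$ and using H\"older's inequality, we see that $|f_t|^{-\epsilon}$ has locally uniformly bounded integral if $k\epsilon<2$. For $\epsilon\le1$ we also have
\[
\big|\log|f_t|-\log|f_{t'}|\big|\le\epsilon^{-1}|f_t-f_{t'}|^\epsilon\big(|f_t|^{-\epsilon}+|f_{t'}|^{-\epsilon}\big).
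\]
So $t\mapsto y_j(\cdot,t)$ is locally H\"older continuous with values in $L^1(M)$. By lemma \ref{l:var}, $\Phi$ is locally H\"older continuous too.

Any other choice of metrics is $e^{f_j}h_j$, with $f_j$ a function on $S$. This leaves $I(w)$ unchanged, adds $V\sum l_jf_j$ to $\Phi$, and subtracts $V\sum l_j\,dd^cf_j$ from $\Theta$.

On $S^\circ$ the solution $u$ depends smoothly on the parameters, since the linearization of \eqref{e:pde} is invertible. The metrics $e^{u_k}\prod h_j^{\beta_{jk}}$ then have a Chern connection $\bA$ over $M\times S^\circ$, with curvature $\bF=dd^cu-\Omega$. For a real vector $X$ tangent to $S^\circ$ put
\[
\dot A_X=(\iota_X\bF)|_M,\qquad\dot\phi_X=d^{\bA}\phi(X).
\]
This is the derivative of the vortices along a path with velocity $X$, in the gauge given by parallel transport along the path. Hence $\Lambda d\dot A_X+a^2d\mu(\dot\phi_X)=0$. Since $\bF$ has type $(1,1)$ and $\phi$ is holomorphic, replacing $X$ by $J_SX$ gives the pair $(-\dot A_X\circ J_M,\,J_F\dot\phi_X)$. The linearized equation for that pair is \eqref{e:coul}. Therefore
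\[
\omega(X,X')=\int_M\omega_F(\dot\phi_X,\dot\phi_{X'})+\frac1{a^2}\int_M\dot A_X\cdot\dot A_{X'}\wedge\omega_M^{[m-1]} .
\]
Define $\eta$ on $M\times S^\circ$ by \eqref{e:eta}, using $\bA$. We obtain a fibre integral of the kind used in \cite{Pe,B2}:
\begin{equation}\label{e:fibre}
\omega=\int_M\Big(\eta\wedge\omega_M^{[m]}-\frac1{2a^2}\,\bF\cdot\bF\wedge\omega_M^{[m-1]}\Big).
\end{equation}
Indeed, the only additional term on the right is $-\int_M(\mu(\phi)+a^{-2}\Lambda F_A)\cdot\bF(X,X')$, which vanishes.

Formula \eqref{e:eta2} holds on $M\times S^\circ$, and $\bF\cdot\bF=\Omega\cdot\Omega+dd^c\big(u\cdot(dd^cu-2\Omega)\big)$. On each slice
\[
-\frac1{2a^2}\int_Mu\cdot(dd^cu-2\Omega)\wedge\omega_M^{[m-1]}=\int_M\Big(\frac{|du|^2}{8\pi a^2}+c\cdot u\Big).
\]
So \eqref{e:fibre} is the sum of $\Theta$ and
\[
dd^c\int_M\Big(\frac{|du|^2}{8\pi a^2}+c\cdot u+\Psi(w+u)+\sum_j\lambda_jy_j\Big)=dd^c\Phi.\qedhere
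\]
\end{proof}

For the family $Y$ of theorem \ref{t:main}, the norm $\|w\|_{L^1}$ is continuous on a compact space. By lemma \ref{l:var},
\begin{equation}\label{e:ubound}
\|u\|_{L^\infty}\le C\qquad\text{uniformly on }Y .
\end{equation}

\subsection{A lower bound for the metric}

\begin{lem}\label{l:lower}
On $\cZ^\circ$ one has $\omega\ge\epsilon\,\omega_0$.
\end{lem}

\begin{proof}
Fix $D^0\in\cZ$. It is enough to embed a neighbourhood of $D^0$ by holomorphic functions $f$ that satisfy $|df(X)|\le C\|X\|$ on $\cZ^\circ$ near $D^0$.

Cover $\bigcup_j\operatorname{supp}D_j^0$ by finitely many coordinate polydiscs $U'\times\{|z_m|<r\}$, chosen so that this union does not meet $\overline{U'}\times\{r/2\le|z_m|\le r\}$. For $D$ near $D^0$, each $D_j$ is given in such a polydisc by a Weierstrass polynomial in $z_m$ that depends holomorphically on $D$. Let $\chi(z_m)$ be a cutoff equal to $1$ near $|z_m|\le r/2$. Let $\varpi$ be a compactly supported form of top degree on $U'$ (a constant if $m=1$). Put
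\[
\varphi=\chi(z_m)\,z_m^k\,\varpi,\qquad f(D)=\int_{D_j}\varphi .
\]
Then $f$ is the integral against $\varpi$ of the $k$-th power sum of the roots, so it is holomorphic in $D$. Suppose that all these functions have zero derivative along a Zariski tangent vector at $D^0$. By Newton's identities the Weierstrass polynomials have zero first-order variation, and so the vector is zero. Hence finitely many of the functions $f$ embed a neighbourhood of $D^0$.

Give $\OO(F_j)$ an invariant metric and let $\mathbf s_j$ be its canonical section. Let $\tau_j$ be the first Chern form of $\phi^*\OO(F_j)$ on $M\times\cZ^\circ$. By the Poincar\'e--Lelong formula,
\[
f=\int_M\tau_j\wedge\varphi+\int_M\log|\mathbf s_j(\phi)|^2\,dd^c\varphi .
\]
As $\tau_j$ is closed, the derivative of the first term along $X$ is $\pm\int_M\iota_X\tau_j\wedge d\varphi$. By \eqref{e:pull} this is at most $C\int_M(|\dot\phi_X||d^A\phi|+|\dot A_X|)$. The energy is fixed by $\gamma$, so it is at most $C\|X\|$.

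The form $dd^c\varphi=dd^c(\chi z_m^k)\wedge\varpi$ is supported away from all the $D_i^0$. On its support $w$ is bounded for $D$ near $D^0$, and $u$ is bounded by \eqref{e:ubound}. So there $\phi$ stays in a fixed compact subset of the open orbit. The derivative of the second term is therefore at most $C\int_M|\dot\phi_X|\le C\|X\|$.
\end{proof}

\subsection{Proof of theorem \ref{t:main}}

Identify $\cZ^\circ$ with its preimage $Y^\circ$. By proposition \ref{p:pot}, the current $\Theta+dd^c\Phi$ on $Y$ extends $\omega$ and has H\"older continuous local potentials. A continuous function that is plurisubharmonic off a nowhere dense analytic set is plurisubharmonic. Together with lemma \ref{l:lower} this gives (i).

The measure $\omega^N$ has total mass $\int_Y\Theta^N$ and puts no mass on $Y\setminus Y^\circ$. This gives (ii).

For (iii) we first bound the distance from above, by an argument that we take from Y.~Li \cite{Li}. Let $\theta$ be a H\"older exponent for the potentials. Integrating by parts against a cutoff in a coordinate ball $B_r$ gives
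\[
\int_{B_r}\operatorname{tr}\omega\le Cr^{2N-2+\theta},
\]
where the trace and the measure are euclidean. For $y\in Y^\circ$ the function $h=\operatorname{dist}(y,\cdot)$ is locally Lipschitz on $Y^\circ$, and $|dh|^2\le C\operatorname{tr}\omega$. An analytic subset is removable for bounded $W^{1,2}$ functions, so the truncations $\min(h,k)$ belong to $W^{1,2}(Y)$. By Morrey's lemma they are H\"older continuous of exponent $\theta/2$, uniformly in $k$ and $y$. Thus the distance extends to a H\"older continuous pseudo-distance on $Y$. The completion of $\cZ^\circ$ is the quotient of $Y$ by the relation $\operatorname{dist}=0$. When $\cZ$ is smooth, take $Y=\cZ$; then this estimate and lemma \ref{l:lower} prove (iii).

In general, the fibres of the map from $Y$ to the normalization are the connected components of the fibres of $\nu$. We must show that $\operatorname{dist}(y,y')=0$ exactly when $y$ and $y'$ lie in the same such component.

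If they do not, then $\nu(y)$ has a neighbourhood $U$ such that $y'$ is not in the component of $\nu^{-1}(U)$ that contains $y$. Every path in $Y^\circ$ from near $y$ to near $y'$ leaves $\nu^{-1}(U)$. Its length is bounded below, by lemma \ref{l:lower}.

If they do, they are joined by a finite chain of holomorphic discs in the fibre, each relatively compact in a coordinate chart. Let $\iota$ be one of these discs. The family that it parametrizes is constant, so by proposition \ref{p:pot} the local potential of $\omega$ is harmonic along $\iota$. Translate the disc in the chart to discs $\iota_k\to\iota$ that meet $Y^\circ$. The potentials converge uniformly, so the $\omega$-area of $\iota_k$ tends to zero on compact subsets. The functions $\operatorname{dist}(y,\iota_k(\cdot))$ are continuous, are locally Lipschitz off a discrete set, and have Dirichlet integrals bounded by a multiple of these areas. Their uniform limit $\operatorname{dist}(y,\iota(\cdot))$ is therefore constant. Hence $\operatorname{dist}(y,y')=0$.

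We obtain a continuous bijection from the normalization, which is compact, to the completion. It is a homeomorphism. \qed

\section{Vortices on a Riemann surface}

\subsection{Results}

Now let $M=\Sigma$ be a surface of genus $g$, and let $k_j\ge0$ be the degree of $D_j$. Then $\DD=\prod_jS^{k_j}\Sigma$ is a product of symmetric powers, of dimension $N=\sum k_j$, and $\MM$ is dense in it. Put
\[
J_j=Vl_j=V\lambda_j-\sum_iG_{ji}k_i,\qquad J'_j=k_j+1-g .
\]
Write $[z^k]$ for the coefficient of $z_1^{k_1}\cdots z_d^{k_d}$ in a power series, and define
\[
\mathcal V(J,G)=[z^k]\ e^{\sum_jJ_jz_j}\,\det\big(\mathbf 1+\operatorname{diag}(z)\,G\big)^g .
\]

\begin{thm}\label{t:curve}
For every compact K\"ahler toric target:
\begin{itemize}
\item[(i)] The metric completion of $\MM$ is homeomorphic to $\prod_jS^{k_j}\Sigma$. So $\MM$ is complete if and only if the facets $B_j$ with $k_j>0$ have a common point.
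\item[(ii)] $\Vol\MM=\mathcal V(J,G)$.
\item[(iii)] The norm of the Riemann tensor is integrable on $\MM$, and
\[
\int_\MM\Scal=\frac{4\pi}{(N-1)!}\int_\DD c_1(\DD)\,\Xi^{N-1}
=4\pi\,\frac{d}{ds}\Big|_{s=0}\mathcal V(J+sJ',\,G-s\mathbf 1).
\]
\end{itemize}
\end{thm}

In \cite{RS} the target is the unit sphere, with vacuum circle at height $\tau$. In our conventions this means $\beta_\pm=\pm1$, $\lambda_\pm=2\pi(1\mp\tau)$ and $a^{-2}=4\pi^2$. Hence
\[
J_\pm=2\pi(1\mp\tau)V-4\pi^2(k_\pm-k_\mp).
\]

\begin{cor}\label{c:RS}
Suppose that $J_\pm>0$, and put $\Pi=1+4\pi^2(z_++z_-)$. The space of $k_+$ vortices and $k_-$ antivortices on $\Sigma$ has
\begin{align*}
\Vol\MM&=\sum_{\substack{i\le k_+,\ j\le k_-\\ i+j\le g}}\frac{g!\,(2\pi)^{2i+2j}}{i!\,j!\,(g-i-j)!}\ \frac{J_+^{k_+-i}J_-^{k_--j}}{(k_+-i)!\,(k_--j)!}\,,\\
\int_\MM\Scal&=4\pi\,[z^k]\ e^{J_+z_++J_-z_-}\Big\{(J'_+z_++J'_-z_-)\,\Pi^g\\
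&\hspace{4.5cm}-g\,(z_++z_-+8\pi^2z_+z_-)\,\Pi^{g-1}\Big\}.
\end{align*}
\end{cor}

\begin{rem}
For the linear model with target $\CC^d$, the K\"ahler class is given by \eqref{e:Xi} with $G$ the inverse coupling matrix \cite{B2}. So $\Xi$ is the strong coupling limit of these classes, and the corollary gives the values conjectured in \cite{RS}. Expanding
\[
\Pi=(1+4\pi^2z_+)(1+4\pi^2z_-)-(2\pi)^4z_+z_-
\]
puts the volume in the form displayed in \cite[Conjecture 4.16]{GL}, with $K_\pm=4\pi^2$. (The values of $K_\pm$ printed there are unequal, which is incompatible with the symmetry between vortices and antivortices.)
\end{rem}

\subsection{Proof of parts (i) and (ii)}

Part (i) is theorem \ref{t:main}(iii). For (ii) we use the cohomology of symmetric powers \cite{Mac}, \cite[ch.~VIII]{ACGH}. Let $a_r,a'_r$, with $1\le r\le g$, be a symplectic basis of $H^1(\Sigma)$. There are classes $e_j$ of degree two and $\xi^j_r,\xi'^j_r$ of degree one on $S^{k_j}\Sigma$ such that
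\begin{align*}
\delta_j&=k_j[{\rm pt}]+e_j+\sum_r(a_r\xi'^j_r-a'_r\xi^j_r),\\
c_1(S^{k_j}\Sigma)&=J'_je_j-\sum_r\xi^j_r\xi'^j_r .
\end{align*}
A monomial of top degree has integral $1$ if it is a product of factors $e_j$ and distinct factors $\xi^j_r\xi'^j_r$. It has integral $0$ if some $\xi^j_r$ or $\xi'^j_r$ occurs without its partner. Substituting in \eqref{e:Xi} gives
\[
\Xi=\sum_jJ_je_j+\sum_r\sum_{i,j}G_{ij}\,\xi^i_r\xi'^j_r .
\]
For fixed $r$, the terms of $\exp(\sum G_{ij}\xi^i_r\xi'^j_r)$ in which every class has its partner add up to $\sum_I\det(G_I)\prod_{j\in I}\xi^j_r\xi'^j_r$, where the $G_I$ are the principal submatrices. Since $\sum_I\det(G_I)\prod_{j\in I}z_j=\det(\mathbf 1+\operatorname{diag}(z)G)$, we get $\int_\DD e^\Xi=\mathcal V(J,G)$. So (ii) follows from theorem \ref{t:main}(ii).

The same computation for $\Xi+s\,c_1(\DD)$ proves the second equality in (iii). \qed

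\subsection{The total scalar curvature}

The rest of (iii) is the Chern--Weil formula if $\BB$ is empty, so assume that it is not. Take $\omega_0$ K\"ahler. Let $\nu:Y\to\DD$ be a projective modification, an isomorphism over $\MM$, that makes the ideal of $\BB$ principal with support a simple normal crossing divisor $E=\sum E_i$. Choose a metric on $\OO(E)$ whose canonical section $\sigma$ satisfies
\[
\rho:=-\log|\sigma|^2\ge1 .
\]
Let $\BB'\subset\BB$ be the set where, in addition, some $D_j$ has a multiple point. The generic point of each component of $\BB$ is not in $\BB'$, so $\BB'$ has codimension at least two in $\DD$. All constants below are uniform on $\MM$.

We first rewrite the metric. For $\xi\in\CC^n$ let $Q\xi$ be the holomorphic vector field $\sum\xi_kz_k\partial_{z_k}$, evaluated along $\phi$. We measure a $(1,0)$-vector on $F$ or on $\MM$ by the length of its sum with its conjugate. Then $Q^*Q=\pi^{-1}\Psi''(x)$, which is bounded. For a $(1,0)$-vector $X$ tangent to $\MM$ put
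\[
\zeta=\partial_Xx,\qquad b_X=\db\zeta,\qquad\psi_X=Q\zeta ,
\]
where $\db$ acts along $\Sigma$. Both $b_X$ and $\psi_X$ extend smoothly across the divisors, being components of $\bF$ and of $d^{\bA}\phi$ up to constant factors. With $\kappa=(2\pi^2a^2)^{-1}$ we have
\[
\|X\|^2=\kappa\|b_X\|_{L^2}^2+\|\psi_X\|_{L^2}^2,\qquad \db\psi_X=Qb_X .
\]
Off the divisors, equation \eqref{e:pde} reads
\begin{equation}\label{e:pde2}
\kappa\,\db^*\db x+\pi^{-1}\nabla\Psi(x)=0 .
\end{equation}
Differentiating gives $\kappa\db^*b_X+Q^*\psi_X=0$. So $(b_X,\psi_X)$ has the least norm among the pairs $(b_X+\db\xi,\,\psi_X+Q\xi)$ with $\xi:\Sigma\to\CC^n$ smooth.

Fix a very ample equivariant line bundle $H$ on $F$ such that $T^*F\otimes H$ is globally generated. Its sections are spanned by monomials $Z^\upsilon$ that have no common zero on $\CC^d_\Delta$. Put $q(Z)=\sum|Z^\upsilon|^2$. In a unitary gauge $\phi=p(Z)$, where $|Z_j|^2=|s_j|^2e^{\tilde u_j}$ and $\tilde u$ is a fixed linear function of $u$ with $\sum\beta_j\tilde u_j=u$. By \eqref{e:ubound}, $|Z_j|$ is comparable to $|s_j|$. The common zeros of the sections $s^\upsilon$ lie in $\Sigma\times\BB$, so the Nullstellensatz gives
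\begin{equation}\label{e:q}
e^{-C\rho}\le q(Z)\le C .
\end{equation}

\begin{lem}\label{l:upper}
On $\MM$ one has $\omega\le e^{C\rho}\omega_0$. Near each point of $\BB\setminus\BB'$ one has $\omega\le C\rho\,\omega_0$.
\end{lem}

\begin{proof}
On bounded sets $p^*\omega_F\le C\,dd^c\log q\le Cq^{-1}\omega_{\CC^d}$. Since $Q\beta_j=dp(Z_j\partial_{Z_j})$, it follows that $|Q\beta_j|^2\le C\min(1,|s_j|^2e^{C\rho})$.

Use the minimizing property with $\xi=-\partial_Xu$, which replaces $\zeta$ by $\partial_Xw=\sum\beta_j\nabla_Xs_j/s_j$. The form $\db\partial_Xw$ and the sections $\nabla_Xs_j$ are bounded by $C|X|_{\omega_0}$. Hence
\[
\|X\|^2\le C|X|^2_{\omega_0}\Big(1+\sum_j\int_\Sigma\min\big(|s_j|^{-2},e^{C\rho}\big)\Big).
\]
The integrals are always at most $Ve^{C\rho}$. Near a point where every $D_j$ is reduced, $|s_j|$ is at least a constant times $\min(1,\operatorname{dist}(\cdot,D_j))$, and the integrals are at most $C\rho$.
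\end{proof}

Let $\chi:\RR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_t=\chi(\rho/t)$.

\begin{lem}\label{l:cut}
Let $f$ be a smooth function on $\MM$ with $|f|\le C\rho$. Then
\[
\int_\MM\chi_t\,dd^cf\wedge\omega^{N-1}
\]
is bounded as $t\to\infty$. If moreover $f=o(\rho)$ near each point of $\BB\setminus\BB'$, it tends to zero.
\end{lem}

\begin{proof}
Choose a K\"ahler form $\omega_Y$ on $Y$ with $-\omega_Y\le dd^c\rho\le\omega_Y$ on $\MM$. Let $\vartheta$ be a smooth convex function with $\vartheta(s)=-s$ for $s\le\frac12$, with $\vartheta''>0$ on $[1,2]$, and constant for $s\ge3$. The closed forms
\[
\Gamma_t=2\omega_Y+dd^c\big(t\,\vartheta(\rho/t)\big)
\]
are smooth and positive on $Y$. On the set $A_t=\{t\le\rho\le2t\}$ they dominate $\epsilon(\omega_Y+t^{-1}i\partial\rho\wedge\db\rho)$. So $\pm dd^c\chi_t\le Ct^{-1}\Gamma_t$, and integration by parts gives
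\[
\Big|\int\chi_t\,dd^cf\wedge\omega^{N-1}\Big|\le C\int_{A_t}\frac{|f|}{\rho}\,\Gamma_t\wedge\omega^{N-1}.
\]
The total mass of $\Gamma_t\wedge\omega^{N-1}$ is independent of $t$. This proves the first claim.

As $t\to\infty$, the form $\Gamma_t$ tends to $2\omega_Y-dd^c\rho$, which is the current $[E]$ plus a smooth form. So $\Gamma_t\wedge\omega^{N-1}$ tends to a measure whose part on $E$ is $\sum_i(\omega|_{E_i})^{N-1}$. This measure has no mass on $\nu^{-1}(\BB')$. Indeed, if $\nu(E_i)\subset\BB'$, the $i$-th term has total mass $\int_{E_i}\nu^*\Xi^{N-1}=0$, because $\dim\BB'\le N-2$. Otherwise $\nu^{-1}(\BB')$ meets $E_i$ in a proper analytic subset, which has no mass by section 2.3.

Given $\epsilon>0$, choose a compact neighbourhood of $\nu^{-1}(\BB')$ with limit measure less than $\epsilon$. It contributes at most $C\epsilon$ for large $t$. Outside it, $|f|/\rho$ tends to zero uniformly on $A_t$.
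\end{proof}

Apply this to $f=\log(\omega^N/\omega_0^N)$. By lemmas \ref{l:lower} and \ref{l:upper} we have $|f|\le C\rho$, and $|f|\le C+N\log\rho$ near each point of $\BB\setminus\BB'$. Also
\[
\Ric(\omega)=\Ric(\omega_0)-2\pi\,dd^cf,\qquad \Scal\,\omega^N=2N\Ric(\omega)\wedge\omega^{N-1}.
\]
Since $\omega^{N-1}$ has no mass on $\BB$, we obtain
\begin{equation}\label{e:lim}
\lim_{t\to\infty}\int_\MM\chi_t\Scal=\frac{4\pi}{(N-1)!}\int_\DD c_1(\DD)\,\Xi^{N-1}.
\end{equation}
By dominated convergence, it only remains to show that the curvature is integrable.

\subsection{Integrability of the curvature}

We embed $T\MM$ in a bundle whose curvature is almost semipositive. The curvature estimate adapts the proof of Berndtsson's theorem on direct images \cite{Be}.

\begin{prop}\label{p:K}
There are a holomorphic vector bundle $\KK$ on $\DD$, a hermitian metric on $\KK|_\MM$, and a holomorphic isometric embedding $T\MM\to\KK|_\MM$, such that:
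\begin{itemize}
\item[(a)] the metric lies between $e^{-C\rho}$ and $e^{C\rho}$ times a smooth metric on $\KK$;
\item[(b)] its curvature satisfies $\langle R^\KK_{X\bar X}e,e\rangle\ge-C\rho\,\|X\|^2\|e\|^2$.
\end{itemize}
\end{prop}

\begin{proof}
{\it Step 1: a positive bundle containing $\phi^*TF$.}
Choose generating sections of $T^*F\otimes H$ that are eigenvectors of the torus. They embed $TF$ equivariantly in a sum of copies of $H$, each with its action twisted by a character. Extend the metric of $TF$ to an invariant metric on this sum. With its Fubini--Study metric, $H\otimes H^0(F,H)^*$ has an invariant holomorphic section of length one, and its curvature is a positive form times the identity. Tensor with a high power of this bundle. We get an equivariant, holomorphic, isometric embedding $TF\to W$, where $W$ is Nakano positive. As an equivariant holomorphic bundle, $W$ is a sum of twists of one power of $H$.

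In the same way, $\Sigma$ has a hermitian bundle $W_\Sigma$ with a holomorphic section of length one, which is a sum of copies of a line bundle of curvature as large as we like. Put $\WW=\phi^*W\otimes W_\Sigma$. It contains $\phi^*TF$ isometrically, and we regard $Q$ as a map into $\WW$.

Each summand of $W$ has the form $\OO(\sum n_jF_j)$ and pulls back to $\bigotimes L_j^{n_j}$. An invariant holomorphic section of it pulls back to a constant times a monomial in the $s_j$, with nonnegative exponents. Therefore $\WW$ and $Q$ extend holomorphically to $\Sigma\times\DD$. The Fubini--Study metric of $H$ pulls back to $q(Z)^{-1}$ times a smooth metric, up to a bounded factor. By \eqref{e:q}, the metric of $\WW$ lies between $e^{\pm C\rho}$ times a smooth metric on the extension.

We take $W_\Sigma$ so positive that $H^1(\Sigma,\WW_D)=0$ for every $D\in\DD$. A further condition is imposed in step 4.

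\smallskip
{\it Step 2: the bundle $\KK$.}
Consider pairs $(b,\psi)$, where $b$ is a $\CC^n$-valued $(0,1)$-form on $\Sigma$ and $\psi$ is a smooth section of $\WW_D$. Define
\[
\KK_D=\{(b,\psi):\db\psi=Qb\}\,\big/\,\{(\db\xi,Q\xi)\}.
\]
Each class has a representative with $b$ harmonic, unique up to a constant $\xi$. Since $H^1(\Sigma,\WW_D)=0$, the pairs with $b$ harmonic form a holomorphic vector bundle over $\DD$. The constants $\xi$ define a subbundle, because $Q$ is injective off the divisors. The quotient is $\KK$. A smooth family of pairs gives a holomorphic section when its antiholomorphic derivatives in $D$ have the form $(\db\xi,Q\xi)$.

Give $\KK_D$ the quotient of the norm $\kappa\|b\|_{L^2}^2+\|\psi\|_{L^2}^2$. The representative of least norm is the one with $\kappa\db^*b+Q^*\psi=0$. It is found by inverting the elliptic operator $\kappa\db^*\db+Q^*Q$, so the quotient metric is smooth on $\MM$. Using instead a smooth metric on the extension of $\WW$ gives a smooth metric over $\DD$. Now (a) follows from step 1.

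The map $X\mapsto(b_X,\psi_X)$ is isometric by section 5.3. It is holomorphic because, for a holomorphic vector field $X$, the derivative of this pair along $\bar X'$ is $(\db\xi,Q\xi)$ with $\xi=\partial_{\bar X'}\partial_Xx$. This function is a component of $\bF$, so it is smooth.

\smallskip
{\it Step 3: two pointwise estimates.}
Let $(b,\psi)$ be the least representative of a unit vector of $\KK_D$. Let $X$ be a unit tangent vector, and let $\tau=\partial_X\partial_{\bar X}x$, a constant multiple of $\bF(X,\bar X)$. We claim that
\begin{equation}\label{e:sup}
\|b\|^2_{L^\infty}\le C\rho,\qquad\|\tau\|_{L^\infty}\le C\rho .
\end{equation}
These are logarithmic interpolation estimates of the type in \cite{BG}.

We have $\|\psi\|_{L^2}+\|\db\psi\|_{L^2}\le C$. Elliptic and Sobolev estimates for the smooth metric on $\WW$ are uniform on the compact space $\DD$, so step 1 gives $\|\psi\|_{L^4}\le e^{C\rho}$. The form $b$ is the sum of its harmonic part and an integral of $\db^*b=-\kappa^{-1}Q^*\psi$ against a kernel of size $O(1/r)$. Splitting this integral at distance $r_0$,
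\[
|b|\le C+C\sqrt{\log(1/r_0)}\,\|\psi\|_{L^2}+Cr_0^{1/2}\|\psi\|_{L^4}.
\]
Taking $r_0=e^{-C'\rho}$ with $C'$ large proves the first estimate.

Differentiating \eqref{e:pde2} twice gives
\[
\mathcal P\tau=f,\qquad \mathcal P=\kappa\db^*\db+Q^*Q,\qquad f=-\pi^{-1}\Psi'''(x)(\zeta,\bar\zeta).
\]
Up to a constant, $f$ is the smooth form $dd^c\mu$ on $F$ evaluated on $(\psi_X,\bar\psi_X)$. So $|f|\le C|\psi_X|^2$, whence $\|f\|_{L^1}\le C$ and $\|f\|_{L^2}\le e^{C\rho}$.

Since $\|x\|_{L^1}\le C$, we have $Q^*Q\ge\epsilon$ on a set of area at least $V/2$. By the Poincar\'e inequality, $\mathcal P\ge\epsilon$. Thus $\mathcal P^{-1}$ is uniformly bounded from $L^2$ to $W^{2,2}\subset L^\infty$, and by duality from $L^1$ to $L^2$. Hence $\|\tau\|_{L^2}\le C$. Green's formula for $\db^*\db$, whose kernel is logarithmic, now gives
\[
|\tau|\le C+C\log(1/r_0)\|f\|_{L^1}+Cr_0^{1/2}\|f\|_{L^2}.
\]
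The same choice of $r_0$ proves the second estimate.

\smallskip
{\it Step 4: the curvature.}
Take a holomorphic disc in $\MM$ with coordinate $t$ and $\partial_t=X$ at $t=0$. At each point of $\Sigma$ use a coordinate $z$ with $|\partial_z|=1$ there. By \eqref{e:pull}, the curvature of $\WW$ on the product is $R+R'$. Here $R=R^W(d^{\bA}\phi,d^{\bA}\phi)$ is Nakano semipositive, and $R'$ is the sum of $\mu^W\cdot\bF$ and the curvature of $W_\Sigma$. The component $\bF_{z\bar z}$ is bounded, by the vortex equation. So we can choose $W_\Sigma$, independently of $D$, such that
\[
\mathcal A:=R_{z\bar z}+R'_{z\bar z}+\Ric^\Sigma_{z\bar z}\ \ge\ R_{z\bar z}+1 .
\]
Applying \eqref{e:sup} to $b_X$ and $\tau$ gives $|R'_{t\bar z}|^2\le C\rho$ and $|R'_{t\bar t}|\le C\rho$ at $t=0$. Since $Q$ comes from invariant sections of $W$, we also have $|\nabla_tQ|\le C|\psi_X|$.

Let $(b,\psi)$ be the least representative of a unit vector $e$ at $t=0$. Keep $b$ fixed, and extend $\psi$ to a solution $\psi_t$ of $\db\psi_t=Qb$ that is holomorphic in $t$. This is possible because $H^1(\Sigma,\WW_D)=0$. At $t=0$,
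\[
\nabla_{\bar z}\nabla_t\psi=f_1+f_2,\qquad f_1=-R_{t\bar z}\psi,\qquad f_2=(\nabla_tQ)b_{\bar z}-R'_{t\bar z}\psi .
\]
By the bounds above and \eqref{e:sup}, $\|f_2\|_{L^2}^2\le C\rho$.

Adding $t$ times a holomorphic section to $\psi_t$, we may assume that $\nabla_t\psi$ is the solution of least norm of this equation. H\"ormander's estimate \cite[ch.~VIII]{De} says that this solution satisfies
\[
\|\nabla_t\psi\|^2_{L^2}\le\int_\Sigma\langle\mathcal A^{-1}(f_1+f_2),f_1+f_2\rangle .
\]
The integrand is the supremum over $v$ of $2\operatorname{Re}\langle f_1+f_2,v\rangle-\langle\mathcal Av,v\rangle$. By Nakano semipositivity and by completing the square,
\begin{align*}
2\operatorname{Re}\langle f_1,v\rangle-\langle R_{z\bar z}v,v\rangle&\le\langle R_{t\bar t}\psi,\psi\rangle,\\
2\operatorname{Re}\langle f_2,v\rangle-|v|^2&\le|f_2|^2 .
\end{align*}
So the integrand is at most $\langle R_{t\bar t}\psi,\psi\rangle+|f_2|^2$. Hence, at $t=0$,
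\[
\partial_t\partial_{\bar t}\|\psi_t\|^2_{L^2}=\|\nabla_t\psi\|^2_{L^2}-\int_\Sigma\langle(R_{t\bar t}+R'_{t\bar t})\psi,\psi\rangle\le C\rho .
\]
The pairs $(b,\psi_t)$ define a holomorphic section $e_t$ of $\KK$. It satisfies $\|e_t\|^2\le\kappa\|b\|_{L^2}^2+\|\psi_t\|_{L^2}^2$, with equality at $t=0$. Therefore
\[
\|\nabla_te\|^2-\langle R^\KK_{t\bar t}e,e\rangle=\partial_t\partial_{\bar t}\|e_t\|^2\le C\rho
\]
at $t=0$, which gives (b).
\end{proof}

\begin{proof}[End of the proof of theorem \ref{t:curve}]
The function $-\rho$ is locally the sum of a plurisubharmonic and a smooth function on $Y$. By section 2.3, $\int_\MM\rho\,\omega^N<\infty$.

By (b), the tensor $\tilde R=R^\KK+C\rho\,g_{L^2}\otimes\mathrm{Id}$ is Griffiths semipositive. Its norm is therefore bounded by a constant times its full trace. By (a), the first Chern form of $\KK$ is a smooth form on $\DD$ plus $dd^cf$, with $|f|\le C\rho$. The first part of lemma \ref{l:cut} shows that the integrals of $\chi_t$ times the full trace of $\tilde R$ are bounded. By Fatou's lemma this trace is integrable, and so is $|R^\KK|$.

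Let $\mathrm{II}$ be the second fundamental form of $T\MM$ in $\KK$. By the Gauss equation, the curvature of $\MM$ is the restriction of $R^\KK$ minus $\mathrm{II}^*\mathrm{II}$. Taking traces, $|\mathrm{II}|^2\le C|R^\KK|-\epsilon\Scal$ for suitable constants. By \eqref{e:lim} the integrals of $\chi_t|\mathrm{II}|^2$ are bounded, so $|\mathrm{II}|^2$ is integrable. Hence the Riemann tensor of $\MM$ is integrable, and \eqref{e:lim} gives (iii).
\end{proof}

\section{Some comments}

Collisions of vortices happen at finite distance, and the completion adds exactly the inadmissible divisors (counted once for each local branch when $\DD$ is singular). The collision locus carries no volume and, on a surface, no scalar curvature. This explains why strong coupling limits of linear models give the right totals. Our proofs do not use those limits, and we make no claim about the convergence of the metrics of the linear models.

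We have not determined the total scalar curvature when $m>1$. The logarithmic estimates \eqref{e:sup} are special to surfaces, and step 4 uses that the vortex equation bounds the whole of $F_A$. We have also left aside non-compact domains, and the degenerate case in which $c$ lies on the boundary of $\Delta$, where $\phi$ takes values in a smaller toric manifold \cite{B1}.

\end{document}
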